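# Exact running times for call-by-need with control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miquey and Herbelin proved that simply typed closures of the classical call-by-need calculus $\bar\lambda_{[lv\tau\star]}$ normalize. We strengthen this theorem in two ways. First, we give an intersection type system, with possibly negative multiplicities, in which a closed closure has a derivation of index $N$ if and only if it normalizes in exactly $N$ steps. Second, we bound the running time of simply typed closures of type depth $h$ by a tower of exponentials of height $2h$. This height is optimal when constants can be inspected by a case construct, and within 6 of optimal in the original calculus. No elementary bound holds even for types of order 2.

## 1. Introduction

### Previous results

The calculus $\bar\lambda_{[lv\tau\star]}$ of Ariola, Downen, Herbelin, Nakata and Saurin [2] combines lazy evaluation with first-class continuations. Miquey and Herbelin [16] proved its normalization for simple and second-order types by realizability. Miquey [15] extended the method to a dependently typed calculus, and Herbelin and Miquey [10] gave typed continuation-and-environment-passing translations. Downen, Johnson-Freyd and Ariola [7] proved strong normalization for typed classical calculi under several disciplines, including call-by-need. These results give sufficient conditions for termination, without bounds on running time.

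Without control, intersection types characterize call-by-need termination (Kesner [11]) and give exact step counts (Accattoli, Guerrieri and Leberle [1], following de Carvalho [5]). With control, characterizations are known for call-by-name and call-by-value [6, 12]. They do not transfer, because control makes call-by-need observably different from both.

Put $2_0(x)=x$ and $2_{m+1}(x)=2^{2_m(x)}$. Atomic types have depth and order 0, and
$$\mathrm{depth}(A\to B)=1+\max(\mathrm{depth}\,A,\mathrm{depth}\,B),\qquad \mathrm{ord}(A\to B)=\max(1+\mathrm{ord}\,A,\mathrm{ord}\,B).$$
We use the following theorem about the pure simply typed λ-calculus. For upper bounds in the call-by-name λμ-calculus, see [3].

**Theorem (Beckmann [4]).** Fix $m\ge1$. Among terms of size at most $n$ whose subterms have types of order at most $m$, the longest β-reduction has length $2_m(\Theta(n))$.

To my knowledge, neither a characterization of termination nor a tight bound was known for call-by-need with control.

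### New results

We treat both the original calculus and its extension by case analysis on constants.

**Theorem A.** In either calculus, a closed untyped closure $l$ normalizes in exactly $N$ steps if and only if $\vdash^N l$ is derivable in the system of Section 3. In particular, $l$ is typable if and only if it normalizes.

Let $\mathrm{Time}_h(n)$ be the supremum of the running times of closed closures with at most $n$ syntax nodes that have a simple typing using only types of depth at most $h$. Define $\mathrm{Time}^{\rm case}_h(n)$ likewise for the extension.

**Theorem B.** For every fixed $h\ge1$,
$$\mathrm{Time}_h(n)\ \le\ \mathrm{Time}^{\rm case}_h(n)\ =\ 2_{2h}(\Theta(n)).$$
For every fixed $h\ge4$, moreover, $\mathrm{Time}_h(n)\ge 2_{2h-6}(\Omega(n))$.

Pure terms of depth $h$ have order at most $h$, so Beckmann's bound for them has height $h$. Laziness with control thus doubles the height of the tower. It also removes the elementary bound at fixed order.

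**Corollary C.** In the original calculus restricted to types of order at most 2, running time has no elementary bound, and deciding which constant a closed command returns is not elementary. With case, running time is non-elementary already at order 1.

Tsukada and Kobayashi [19] found a related phenomenon for reachability in order-3 call-by-value programs with recursion and nondeterminism.

Our proofs do not use the normalization theorem of [16]. We leave open the exact height, between $2h-6$ and $2h$, for the calculus without case.

## 2. The calculus

$$\begin{array}{lll}
v::=\lambda x.t\mid k & V::=v\mid x & t,u::=V\mid\mu\alpha.c\\
F::=t\cdot E\mid\kappa\quad & E::=F\mid\alpha\mid\tilde\mu[x].\langle x\Vert F\rangle\tau\quad & e::=E\mid\tilde\mu x.c\\
c::=\langle t\Vert e\rangle & \tau::=\varepsilon\mid\tau[x:=t]\mid\tau[\alpha:=E] & l::=c\tau
\end{array}$$

The extension adds $F::=\mathsf{case}\{k_1\mapsto c_1,\dots,k_m\mapsto c_m\}$, with $m\ge1$ distinct constants. We call $v$ a *strong value*, $V$ a *value*, $\mu\alpha.c$ a *thunk*, and $\tilde\mu[x].l$, which binds $x$ in $l$, an *update frame*.

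In a closure $c\tau$, each binding scopes over the later bindings and over $c$. We work up to renaming and keep bound names distinct. Write $\tau;l$ for prefixing a store, so that $\tau;(c\tau')=c\tau\tau'$. The evaluation rules of [16], together with Case, are the following, applied under any prefix $\tau_0;(-)$.

$$\begin{array}{lrcl}
\text{Beta}&\langle\lambda x.t\Vert u\cdot E\rangle&\to&\langle u\Vert\tilde\mu x.\langle t\Vert E\rangle\rangle\\
\text{Let}&\langle t\Vert\tilde\mu x.c\rangle&\to&[x:=t];c\\
\text{Catch}&\langle\mu\alpha.c\Vert E\rangle&\to&[\alpha:=E];c\\
\text{Case}&\langle k_i\Vert\mathsf{case}\{\dots,k_i\mapsto c_i,\dots\}\rangle&\to&c_i\\
\text{Lookup}_\alpha&[\alpha:=E];\langle V\Vert\alpha\rangle\tau&\to&[\alpha:=E];\langle V\Vert E\rangle\tau\\
\text{Lookup}_x&[x:=t];\langle x\Vert F\rangle\tau&\to&\langle t\Vert\tilde\mu[x].\langle x\Vert F\rangle\tau\rangle\\
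\text{Restore}&\langle V\Vert\tilde\mu[x].\langle x\Vert F\rangle\tau\rangle&\to&[x:=V];\langle V\Vert F\rangle\tau
\end{array}$$

Evaluation is deterministic. The closed normal forms are the closures $\langle v\Vert F\rangle\tau$ whose command is *stuck*, that is, neither a Beta nor a Case redex.

**Blocks.** The first four rules are *principal*. A *block* is a maximal sequence of non-principal steps. A nonempty block from a closed closure starts at some $\langle V\Vert E\rangle\tau$ and has four phases.

1. Lookup$_\alpha$ is applied until the context is not a covariable.
2. If the context is then an update frame, Restore is applied once.
3. Pairs Lookup$_x$, Restore are applied. Each pair leaves the store unchanged and replaces the head variable by the value bound to it. This stops when the head is a strong value or a variable bound to a thunk.
4. In the latter case, Lookup$_x$ is applied once more.

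Bindings refer only to earlier bindings. Hence the block consults only bindings of $\tau$, each at most once, and its length is at most $2\,\mathrm{len}(\tau)+1$.

**Simple types.** Types are $A::=X\mid A\to B$. A signature gives atomic types to constants and arbitrary types to co-constants $\kappa$. Terms *have* types and contexts *accept* them.

- Variables, covariables and abstractions are typed as usual.
- The context $u\cdot E$ accepts $A\to B$ if $u$ has type $A$ and $E$ accepts $B$.
- If their bodies are well typed, $\mu\alpha.c$ has the type of $\alpha$, while $\tilde\mu x.c$ and $\tilde\mu[x].l$ accept the type of $x$.
- A case with well-typed branches accepts the common type of its constants.
- The two sides of each command and each binding have the same type.

A typing of a closure induces a typing of its reduct [16, Theorem 1]; for Case this is immediate. For the lower bounds, we assume an atomic type $X$ with a co-constant $\kappa$ and constants $k_0,k_1,k_2$.

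## 3. An exact type system

Consider $[x:=t];l$. Suppose that $l$ runs for $p$ steps before it needs $x$, and that $t$ then returns $m$ times. With control, $m$ can be any natural number. Typing $l$ once for each return counts those first $p$ steps $m$ times.

We therefore add one more copy of $l$, the *probe*, which stops when $x$ is needed, and give it weight $1-m$. For $m=1$ its weight is zero, and the counting follows the pattern of [1] and of clairvoyant evaluation [9].

### 3.1 Rules

A *bag* $[w_ia_i]_{i\in I}$ is a finite multiset of pairs $(w_i,a_i)$ with $w_i\in\mathbb Z$. We omit weights equal to 1. The sum of bags is multiset union, and $wQ$ multiplies all weights of $Q$ by $w$. **Elements are never merged or cancelled, even when their weight is zero.** Write $\omega(Q)$ for the total weight of $Q$.

The types are
$$\sigma::=\bullet\mid\lambda\mid k\mid M\multimap K,\qquad M::=[w_i\sigma_i]_i,\qquad K::=[w_iM_i]_i .$$
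A bag $M$ lists the uses of a value, a bag $K$ lists the returns of a term, and $\bullet$ marks the end of a probe. Put $\mathrm{sh}(\lambda x.t)=\lambda$ and $\mathrm{sh}(k)=k$.

An environment $\Gamma$ maps variables to bags $M$ and covariables to bags $K$, almost all empty. Operations on environments are pointwise, and there is no weakening. Judgements have the form $\Gamma\vdash^NJ$, with *index* $N\in\mathbb Z$.

Let $P$ be a value, a context $E$, or a *scope* $x.l$. The rule for bags, where $I$ may be empty, is
$$\frac{(\Gamma_i\vdash^{N_i}P:a_i)_{i\in I}}{\sum_i w_i\Gamma_i\ \vdash^{\sum_i w_iN_i}\ P::[w_ia_i]_{i\in I}} .$$

The other rules are in the table below. A premise $x:M\vdash J$ requires its environment to give $x$ exactly the bag $M$, which is then discharged. The same applies to $\alpha:K\vdash J$. The environment of the conclusion is the sum of the remaining environments of the premises, except in (var) and (covar), where it is displayed. The index of the conclusion is the sum of the indices of the premises plus the *charge*.

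| Rule | Premises | Conclusion | Charge |
|---|---|---|---|
| var | none | $x:[\sigma]\vdash x:\sigma$ | $2$ |
| covar | none | $\alpha:[M]\vdash\alpha:M$ | $1$ |
| shape | none | $v:\mathrm{sh}(v)$ | $0$ |
| stop | none | $F:[s]$ | $0$ |
| lam | $x:M\vdash t\Downarrow K$ | $\lambda x.t:M\multimap K$ | $0$ |
| app | $u\triangleright[w_iM_i]_i$ and $E::\sum_iw_iK_i$ | $u\cdot E:[w_i(M_i\multimap K_i)]_i$ | $2$ |
| case | $c_i$ | $\mathsf{case}\{\dots,k_i\mapsto c_i,\dots\}:[k_i]$ | $1$ |
| update | $x:M\vdash l$ | $\tilde\mu[x].l:M$ | $-1$ |
| ret | $V::M$ | $V\Downarrow[M]$ | $0$ |
| mu | $\alpha:K\vdash c$ | $\mu\alpha.c\Downarrow K$ | $1$ |
| cut | $t\Downarrow K$ and $E::K$ | $\langle t\Vert E\rangle$ | $0$ |
| let | $[x:=t];c$ | $\langle t\Vert\tilde\mu x.c\rangle$ | $1$ |
| scope | $x:M\vdash l$ | $x.l:M$ | $0$ |
| bind | $t\triangleright K$ and $x.l::K$ | $[x:=t];l$ | $0$ |
| cobind | $E::K$ and $\alpha:K\vdash l$ | $[\alpha:=E];l$ | $0$ |
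| val | $V::M$ | $V\triangleright[M]$ | $0$ |
| drop | none | $\mu\alpha.c\triangleright[\,[\,]\,]$ | $0$ |
| need | $\mu\alpha.c\Downarrow K$ | $\mu\alpha.c\triangleright K+[(1-\omega(K))[\bullet]]$ | $\omega(K)-1$ |

In (stop), either $s=\bullet$, or $s=\mathrm{sh}(v)$ for some $v$ such that $\langle v\Vert F\rangle$ is stuck. Whether $\langle v\Vert F\rangle$ is stuck depends only on $F$ and $\mathrm{sh}(v)$.

**Example.** The thunk $t=\mu\alpha.\langle\lambda a.\mu\delta.\langle\lambda b.b\Vert\alpha\rangle\Vert\alpha\rangle$ returns twice in $\langle t\Vert\tilde\mu x.\langle x\Vert k\cdot\kappa\rangle\rangle$. We have $\vdash^6t\Downarrow[M_1,M_2]$, where $M_1=[\,[\,]\multimap[\,]\,]$ and $M_2=[\,[k]\multimap[[k]]\,]$. The two corresponding copies of the scope each have index 4. The probe has index 2 and weight $-1$. Adding the charges of (let) and (need) gives $6+4+4-2+1+1=14$, the length of the run.

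The *size* of a derivation is its number of instances of (var), (covar), (mu), (let) and (case), plus twice its number of instances of (app). Size ignores weights, so it is a natural number.

Three facts follow directly from the rules.

- **(F1)** If $t\triangleright K$ then $\omega(K)=1$. If $F:M$ then $\omega(M)=1$. In particular, these bags are nonempty.
- **(F2)** A derivation of $P::\sum_iw_iQ_i$ splits into derivations of the $P::Q_i$, and can be assembled from them. Environments and indices combine by weighted sum, and sizes by ordinary sum.
- **(F3)** A variable or covariable that is not free in the subject has the empty bag.

### 3.2 Two lemmas

**Lemma 1.**

(a) If $\langle v\Vert F\rangle$ is stuck, then $\langle v\Vert F\rangle\tau$ has exactly one derivable judgement. Its environment is empty and its index is 0.

(b) Suppose $\tau$ does not bind $x$. Among the judgements $\Gamma\vdash^N\langle x\Vert F\rangle\tau$ in which $\Gamma(x)$ contains no type other than $\bullet$, exactly one is derivable. It has $\Gamma=x:[\bullet]$ and $N=2$.

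*Proof.* We use induction on $\tau$. For the empty store, a derivation consists of $V::M$ and $F:M$, where $V$ is the head and $M$ is nonempty.

In (a), typing $F$ by (app) or (case) would force the command to be a redex. Thus $F$ is typed by (stop), and $M=[\mathrm{sh}(v)]$. In (b), the hypothesis forces (stop) with $M=[\bullet]$. Both derivations exist and have the stated environment and index.

Now add an outermost binding. Since nothing cancels, every copy of the inner closure inherits the hypothesis on $x$ in (b). By induction, in both (a) and (b), every copy gives the newly bound name the empty bag. This excludes (need), whose probe gives that name $[\bullet]$. What remains is (val) with $M=[\,]$, (drop), or (cobind) with $K=[\,]$. Exactly one of these applies, and it changes neither environment nor index. ∎

**Lemma 2.** Let $D$ be $\langle\Box\Vert F\rangle\tau$ or $\langle V\Vert\Box\rangle\tau$. Type $\Box$ as a fresh variable or covariable whose axiom has charge and size 0. Let $P$ be a value or a context $E$, respectively, with no free name bound by $\tau$. Then derivations of $D[P]$ split into, and can be assembled from, pairs of derivations
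$$\Gamma_1,\Box:Q\vdash^{N_1}D,\qquad\Gamma_2\vdash^{N_2}P::Q .$$
Environments, indices and sizes add. Moreover, $\omega(Q)=1$.

*Proof.* We use induction on $\tau$. For the empty store, (cut) and (ret) type the head with a bag $M$ and the context with the bag $[M]$. One of these two subderivations is $P::Q$. If $P$ is the head, then $\omega(Q)=1$ by (F1). Otherwise $Q=[M]$.

An outermost binding types the inner closure in copies whose weights $w_i$ sum to 1. Apply the induction hypothesis to each copy, obtaining bags $Q_i$, and put $Q=\sum_iw_iQ_i$. Then $\omega(Q)=1$. By (F3), the derivations for $P$ do not affect the bag of the bound name. By (F2), they can be collected into a derivation of $P::Q$, or distributed from one. ∎

### 3.3 Reduction and expansion

**Proposition 3.** If $l\to l'$, then $\Gamma\vdash^{N+1}l$ if and only if $\Gamma\vdash^Nl'$. From a derivation for $l$ one obtains a derivation for $l'$ that is no larger. It is strictly smaller unless the step is Lookup$_x$.

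*Proof.* We first treat the rules without a prefix. In each case we describe all derivations of both sides, which proves both directions.

*Let.* A derivation of the redex is a derivation of the reduct followed by (let).

*Catch.* Both sides consist of derivations of $\alpha:K\vdash c$ and $E::K$. The redex also has an instance of (mu).

*Case.* The constant $k_i$ has only the type $k_i$, and the command is not stuck. So the context is typed by (case), whose premise types the reduct.

*Beta.* An abstraction has only the type $\lambda$ and arrow types, and the command is not stuck. So $u\cdot E$ is typed by (app). By (F2), a derivation of the redex amounts to derivations of
$$u\triangleright[w_iM_i]_i,\qquad x:M_i\vdash t\Downarrow K_i,\qquad E::K_i ,$$
where the last two are counted with weight $w_i$. Since $x$ is not free in $E$, exactly these data make up a derivation of the reduct. Rule (app) is replaced by (let), so index and size fall by 1.

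*Lookup$_\alpha$.* Put $D=\langle V\Vert\Box\rangle\tau$. By Lemma 2 and (F2), both sides consist of derivations of
$$\alpha:K,\Box:Q\vdash D,\qquad E::K,\qquad E::Q .$$
The redex also contains $\alpha::Q$, which has index $\omega(Q)=1$ and positive size.

*Restore.* Put $D=\langle\Box\Vert F\rangle\tau$. In the same way, both sides consist of derivations of
$$x:M,\Box:Q\vdash D,\qquad V::M,\qquad V::Q .$$
The redex also contains $x::Q$, of index 2 and positive size, and an instance of (update), of charge $-1$.

*Lookup$_x$.* Put $l_0=\langle x\Vert F\rangle\tau$. If $t$ is a value, both sides consist of $t::M$ and $x:M\vdash l_0$. The reduct also has the charge $-1$ of (update).

Suppose $t$ is a thunk. Lemma 1(b) excludes (drop), so the redex uses (need). Both sides then contain a derivation of $t\Downarrow K$, say with $K=[w_iM_i]_i$ and index $N_t$, and derivations of $x:M_i\vdash l_0$, say with indices $N_i$. The redex also contains the probe. By Lemma 1(b), the probe always exists, has index 2, and contributes nothing to $\Gamma$. The indices of redex and reduct are therefore
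$$N_t+\sum_iw_iN_i+(\omega(K)-1)+2(1-\omega(K))\qquad\text{and}\qquad N_t+\sum_iw_i(N_i-1).$$
The first exceeds the second by 1. Removing the probe does not increase size.

Finally, add prefix bindings one at a time. Each types the inner closure in a nonempty family of copies of total weight 1. Transform every copy. Their environments are unchanged, so the same rule for the binding applies. The total index changes by exactly 1, and the claims about size are preserved. ∎

**Proof of Theorem A.** Suppose $l$ normalizes in $N$ steps. Its normal form has index 0 by Lemma 1(a), so $\vdash^Nl$ by Proposition 3.

Conversely, suppose $\vdash^Nl$. A Lookup$_x$ step is always followed by Catch or Restore. The size of the derivation therefore decreases at least every second step, so $l$ reaches a normal form, say after $N'$ steps. That normal form has index $N-N'$. Lemma 1(a) gives $N=N'$. ∎

## 4. The upper bound

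We translate closures into the simply typed λ-calculus, without passing a store. A variable bound to a thunk becomes a value which, when forced, abandons the current computation and runs the thunk. The thunk's continuation then restarts the scope of the binding.

Replaying a computation in place of resuming it is a known implementation device, see for example [13]. Here we combine it with Gandy's monotone functionals [8] to obtain a decreasing measure.

### 4.1 The translation

The target has one base type $o$ and constants $0$, successor and $\max$. We write $1+P$ for the successor of $P$, and $m+P$ for its iterates. Interpret $o$ as $\mathbb N$, and arrow types as sets of monotone maps ordered pointwise.

Equations and inequalities between terms refer to this model, under all valuations. They include β-conversion and are preserved by application and abstraction.

Translate types by
$$X^+=X^-=o,\qquad(A\to B)^+=A^+\to B^-\to o,\qquad(A\to B)^-=(A\to B)^+\to o .$$
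For $a:A^+$, $q:A^-$, $\phi:A^+\to o$ and $r:o$, use the following abbreviations.

| | $A$ atomic | $A$ an arrow type |
|---|---|---|
| $\mathrm{send}(a,q):o$ | $\max(a,q)$ | $q\,a$ |
| $\mathrm{recv}(\phi):A^-$ | $\phi\,0$ | $\phi$ |
| $\mathrm{esc}(r):A^+$ | $r$ | $\lambda a'.\lambda q'.r$ |

At type $A$, we define $V^\circ:A^+$, $t^*:A^-\to o$ and $E^*:A^-$. Closures are translated to terms of type $o$.

$$\begin{array}{l}
x^\circ=x,\qquad k^\circ=0,\qquad(\lambda x.t)^\circ=\lambda x.t^*,\\[2pt]
V^*=\lambda q.\,\mathrm{send}(V^\circ,q),\qquad(\mu\alpha.c)^*=\lambda\alpha.\,2+c^*,\\[6pt]
\mathrm{bind}(V,\phi)=\phi\,V^\circ,\\[2pt]
\mathrm{bind}(t,\phi)=\big(\lambda g.\,g\,(\mathrm{esc}(t^*\,\mathrm{recv}(g)))\big)\,\phi\qquad\text{for a thunk }t,\\[6pt]
\alpha^*=\alpha,\qquad(\tilde\mu[x].l)^*=\mathrm{recv}(\lambda x.\,1+l^*),\\[2pt]
(u\cdot E)^*=\lambda f.\,2+\mathrm{bind}(u,\lambda x.\,1+f\,x\,E^*),\\[2pt]
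\mathsf{case}\{k_i\mapsto c_i\}_i^*=1+\max_ic_i^*,\\[2pt]
\kappa^*=0\ \text{ at atomic types},\qquad\kappa^*=\lambda f.\,f\,\mathrm{esc}(0)\,\mathrm{recv}(\lambda x.0)\ \text{ otherwise},\\[6pt]
\langle t\Vert E\rangle^*=t^*E^*,\qquad\langle t\Vert\tilde\mu x.c\rangle^*=1+([x:=t];c)^*,\\[2pt]
([x:=t];l)^*=\mathrm{bind}(t,\lambda x.\,1+l^*),\qquad([\alpha:=E];l)^*=(\lambda\alpha.\,1+l^*)\,E^* .
\end{array}$$

The last line expresses $(c\tau)^*$ as $\tau\{c^*\}$, where $\tau\{-\}$ is a target term with one hole.

**Lemma 4.**

(a) If $P\ge R$, then $\tau\{P\}\ge\tau\{R\}$. If $P\ge1+R$, then $\tau\{P\}\ge1+\tau\{R\}$.

(b) $\tau\{P\}=\mathrm{len}(\tau)+P\theta$ for some substitution $\theta$ of the names bound by $\tau$.

(c) If $\tau$ contains $[x:=V]$, replacing an occurrence of $x$ in $P$ by $V^\circ$ does not change $\tau\{P\}$. The same holds for $[\alpha:=E]$ and $E^*$.

(d) If $F$ accepts an arrow type, then $F^*\,\mathrm{esc}(r)\ge r$.

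*Proof.* We always have $\mathrm{bind}(t,\phi)=\phi\,a_\phi$ for a term $a_\phi$ that is monotone in $\phi$. This gives (b) by induction on $\tau$. It also gives (d) for $F=u\cdot E$, and (d) is immediate for $F=\kappa$.

The first part of (a) is monotonicity. For the second, suppose $\phi\,a\ge1+\psi\,a$ for all $a$. Then $\phi\,a_\phi\ge1+\psi\,a_\phi\ge1+\psi\,a_\psi$, and we conclude by induction on $\tau$.

Part (c) is β-conversion. ∎

**Lemma 5.** Let $l$ be closed and simply typed. If $l\to l'$ is a principal step, then $l^*\ge1+l'^*$. If $l\to^*l'$ is a block, then $l^*\ge l'^*$.

*Proof.* Without a prefix, Let and Catch give $l^*=1+l'^*$ directly. So does Beta, because
$$\langle\lambda x.t\Vert u\cdot E\rangle^*=2+\mathrm{bind}(u,\lambda x.\,1+t^*E^*).$$
Case gives $l^*\ge1+l'^*$. Lemma 4(a) adds the prefix.

Now consider a nonempty block. Phase 1 preserves the translation by Lemma 4(c). We may thus assume that $l=\langle V\Vert E\rangle\tau$, where $E$ is not a covariable. Let $A$ be the type of $V$. Let $l_1$, with command $\langle W\Vert F\rangle$, be the closure at the end of phase 3. By Lemma 4(c),
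$$l^*=\tau\{\mathrm{send}(W^\circ,E^*)\},\qquad l_1^*=\tau\{R\},\tag{1}$$
where $R$ is as follows.

- If $E=F$, then $R=\mathrm{send}(W^\circ,E^*)$.
- If $E=\tilde\mu[x].l_0$, then $R=\phi\,W^\circ$, where $\phi=\lambda x.\,1+l_0^*$. In this case $E^*=\mathrm{recv}(\phi)$.

In both cases the definitions give
$$\begin{array}{ll}\mathrm{send}(W^\circ,E^*)=R&\text{if $A$ is an arrow type},\\ \mathrm{send}(W^\circ,E^*)\ge R&\text{if $A$ is atomic and $W^\circ$ has value }0.\end{array}\tag{2}$$

If $W$ is a strong value, then $l'=l_1$. A strong value of atomic type is a constant, so (1) and (2) prove the claim.

Otherwise $W=y$ and $\tau=\tau_0[y:=t]\tau_1$ for a thunk $t$. Write
$$l=\tau_0;[y:=t];m,\qquad l_1=\tau_0;[y:=t];m_1,\qquad l'=\tau_0;\langle t\Vert\tilde\mu[y].m_1\rangle .$$
The bindings leading from $V$ to $y$ lie in $\tau_1$, so (1) also holds with $m,m_1,\tau_1$ in place of $l,l_1,\tau$. Put $\psi=\lambda y.\,1+m^*$ and $\psi_1=\lambda y.\,1+m_1^*$. At atomic types, recv sets $y$ to 0. Hence (2) gives $\mathrm{recv}(\psi)\ge\mathrm{recv}(\psi_1)$ at every type.

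We also have $\psi\,\mathrm{esc}(r)\ge r$. For atomic $A$, this follows from Lemma 4(b) and $\mathrm{send}(r,q)\ge r$. For an arrow type, $\psi=\psi_1$ by (2), and the command of $m_1$ is $\langle y\Vert F\rangle$. So it follows from Lemma 4(b) and (d). Therefore
$$\mathrm{bind}(t,\psi)=\psi\,\mathrm{esc}(t^*\mathrm{recv}(\psi))\ \ge\ t^*\mathrm{recv}(\psi)\ \ge\ t^*\mathrm{recv}(\psi_1)=\langle t\Vert\tilde\mu[y].m_1\rangle^* .$$
Lemma 4(a) adds the prefix $\tau_0$. ∎

### 4.2 Proof of the upper bound in Theorem B

Let $l$ be closed, of size $n$, and typed with depth at most $h\ge1$. Let $H\in\mathbb N$ be the value of $l^*$.

By Lemma 5, the run of $l$ has at most $H$ principal steps, and hence at most $H+1$ blocks. By Lemmas 5 and 4(b), each block starts with a store of length at most $H$. So the run is finite, of length at most
$$H+(H+1)(2H+1)<2(H+1)^2.\tag{3}$$

It remains to bound $H$. Each clause of the translation uses each subphrase once, so $l^*$ has size $O(n)$. Induction on types gives $\mathrm{ord}\,A^-\le2\,\mathrm{depth}\,A$, and also $\mathrm{ord}\,A^+\le2\,\mathrm{depth}\,A-1$ for arrow types. Inspection of the clauses then shows that all subterms of $l^*$ have types of order at most $2h+1$.

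The β-normal form of $l^*$ is a tree built from $0$, successor and $\max$. The number $H$ is the largest number of successors on one of its branches.

Regard $0$ and $\max$ as free variables, and replace successor by $\lambda r.\,b\,r\,r$ for a fresh variable $b:o\to o\to o$. The resulting term still has size $O(n)$ and order at most $2h+1$. It reduces to a term with $H$ nested applications of this duplicator. Contracting these from the outside in takes at least $2^H-1$ steps.

Beckmann's theorem gives $2^H-1\le2_{2h+1}(O(n))$, so $H\le2_{2h}(O(n))$. The squaring in (3) is absorbed into the constant. ∎

## 5. The lower bounds

We simulate higher-order λ-terms using only the types
$$S_0=B,\qquad S_{q+1}=B\to S_q,$$
where $B$ is a type of selectors. Argument lists are represented alternately by values and by continuations, so each arrow accounts for two orders. For earlier collapses of the type hierarchy by control operators, see [14].

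### 5.1 Computing by substitution

Write $\lceil c\rceil$ for $\mu\delta.c$ with $\delta$ not free in $c$. A term is *inert* if it is a value or has this form. A closure is inert if all terms bound in its top-level store are inert. The *unfolding* $U(l)$ is the command obtained by substituting all bindings of $l$, last first.

Define a relation $\Rightarrow$ on closed commands:

$$\begin{array}{llcll}
(r1)&\langle\lambda x.t\Vert u\cdot E\rangle&\Rightarrow&\langle t[u/x]\Vert E\rangle&(u\text{ inert})\\
(r2)&\langle k_i\Vert\mathsf{case}\{\dots,k_i\mapsto c_i,\dots\}\rangle&\Rightarrow&c_i\\
(r3)&\langle v\Vert\tilde\mu[x].\langle x\Vert F\rangle\rangle&\Rightarrow&\langle v\Vert F[v/x]\rangle\\
(r4)&\langle t\Vert\tilde\mu x.\langle x\Vert F\rangle\rangle&\Rightarrow&\langle t\Vert\tilde\mu[x].\langle x\Vert F\rangle\rangle\\
(r5)&\langle\mu\alpha.c\Vert E\rangle&\Rightarrow&c[E/\alpha]
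\end{array}$$

**Lemma 6.** If $l$ is closed and inert and $U(l)\Rightarrow c'$, then $l\to^+l'$ for an inert $l'$ with $U(l')=c'$.

*Proof.* Phases 1 and 3 of a block change neither the store nor the unfolding.

For (r1) and (r2), these phases expose the redex. Then apply Beta and Let, or Case. In (r1), the stored argument is inert because its unfolding is.

For (r3), phase 1 exposes the update frame, and Restore gives the result.

For (r4), apply Let, then any Lookup$_\alpha$ steps, and then Lookup$_x$. The last step removes the new binding again.

For (r5), apply Catch if the head of $l$ is a thunk. Otherwise the head is a variable whose chain of bindings ends at some $[y:=\lceil c_0\rceil]$. Let $\tau_0$ be the part of the store before this binding. The block starting at $l$ ends at some $\langle\lceil c_0\rceil\Vert E'\rangle\tau_0$. Catch then gives $c_0\tau_0[\delta:=E']$. This closure is inert, and it has the required unfolding because the free names of $c_0$ are bound in $\tau_0$. ∎

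Fix $r\ge1$. We need closed strong values $s_0,\dots,s_r$ of some type $B$, and contexts $\mathrm{sw}(c_0,\dots,c_r)$ of the form $F$ accepting $B$, such that
$$\langle s_i\Vert\mathrm{sw}(c_0,\dots,c_r)\rangle\Rightarrow^+c_i .\tag{4}$$

- With case, and for $r=2$, take $B=X$ and $s_i=k_i$, and let sw be case. Then $S_j$ has depth $j$ and order at most 1.
- Without case, take $B=X\to\dots\to X\to X$ with $r+1$ arrows. Put $s_i=\lambda a_0\dots\lambda a_r.a_i$ and $\mathrm{sw}(c_0,\dots,c_r)=\lceil c_0\rceil\cdots\lceil c_r\rceil\cdot\kappa$. Then $S_j$ has depth $j+r+1$ and order at most 2.

Omitted final branches of sw are filled with $\langle k_0\Vert\kappa\rangle$.

### 5.2 Simulating λ-terms

A *program* is a closed η-long simply typed λ-term of type $o$, over constants $f:o\to o$ and $z_0,z_1:o$. Its syntax is
$$G::=z_a\mid f\,G\mid y\,L_1\dots L_m\mid(\lambda y_1\dots y_m.G)\,L_1\dots L_m,\qquad L::=\lambda y_1\dots y_m.G,$$
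where every $G$ has type $o$, and $m\ge1$ in redexes. Its *arity* is the largest such $m$. Its *rank* is the largest order of the type of an abstraction heading a redex. Its normal form is $f^Nz_a$ for some $N$ and $a$.

**Proposition 7.** Let $G$ be a program of arity at most $r$ and rank at most $2j+1$, with normal form $f^Nz_a$. There is a closed simply typed command that runs for at least $N$ steps and ends at $\langle k_a\Vert\kappa\rangle\tau$ for some $\tau$. It contains no update frame, and all its types are subexpressions of $S_j$. It has size $O(r(j+1)|G|)$ and is computable in time polynomial in $r$, $j$ and $|G|$.

*Proof.* **Tuple notation.** Write each binder list, even an empty one, as a single variable, and each argument list as a tuple:
$$p::=z_a\mid f\,p\mid Y.i(T)\mid\mathsf{let}\ y=T\ \mathsf{in}\ p,\qquad T::=(\lambda y.p_1,\dots,\lambda y.p_m),\qquad Y::=y\mid T .$$
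Here $Y.i(T)$ applies the $i$-th member of $Y$ to the members of $T$, and let denotes a redex. Initially every head $Y$ is a variable. Evaluate by
$$f\,p\mapsto p,\qquad\mathsf{let}\ y=T\ \mathsf{in}\ p\mapsto p[T/y],\qquad(\lambda y.p_1,\dots,\lambda y.p_m).i(T)\mapsto p_i[T/y].$$
The last two rules preserve the denoted λ-term up to β-conversion. By typing, every closed $p$ other than $z_0,z_1$ has a step. So a finite maximal run from $G$ ends at $z_a$ and removes exactly $N$ occurrences of $f$.

**Levels.** Assign levels to tuples and variables from the top down.

- In a let, the variable and the tuple have level $2j+1$.
- The binders of a tuple of level $\ell$ have level $\ell-1$.
- In $Y.i(T)$, the level of $T$ is one less than that of $Y$.

Inductively, an argument list for a type $A$ receives a level at least $\mathrm{ord}\,A$. Thus all levels lie between 0 and $2j+1$, and tuples of level 0 are empty. Evaluation preserves the three conditions.

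**Translation.** We define a command $\hat p$ for each $p$. A variable of level $2q$ becomes a term variable of type $S_q$. A variable of level $2q+1$ becomes a covariable accepting $S_q$. Let $T=(\lambda y.p_1,\dots,\lambda y.p_m)$.

If $T$ has level $2q$, define for each *tag* $i\le r$ a strong value of type $S_q$:
$$\mathrm{obj}_i(T)=\begin{cases}s_i&q=0,\\ \lambda b.\mu y.\big\langle b\,\big\Vert\,\mathrm{sw}\big(\langle\lambda b_1\dots\lambda b_{q-1}.s_i\Vert y\rangle,\hat p_1,\dots,\hat p_m\big)\big\rangle&q\ge1.\end{cases}$$

If $T$ has level $2q+1$, define two contexts accepting $S_q$, and a command:
$$F_T=\underbrace{s_0\cdots s_0}_{q}\cdot\,\mathrm{sw}(\langle k_0\Vert\kappa\rangle,\hat p_1,\dots,\hat p_m),\qquad\mathrm{co}(T)=\tilde\mu[y].\langle y\Vert F_T\rangle,$$
$$\mathrm{with}(\gamma,T,c)=\langle\mu\gamma.c\Vert\tilde\mu y.\langle y\Vert F_T\rangle\rangle .$$

For a head $Y$, let $\hat Y$ be $y$ if $Y=y$. If $Y=T$, let it be $\mathrm{co}(T)$ at odd levels, and $\mathrm{obj}_i(T)$ with any tag at even levels. Thus a reduct of $G$ may have several translations. Finally put
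$$\widehat{z_a}=\langle k_a\Vert\kappa\rangle,\qquad\widehat{f\,p}=\langle\lceil\hat p\rceil\Vert\kappa\rangle,\qquad(\mathsf{let}\ y=T\ \mathsf{in}\ p)^{\wedge}=\mathrm{with}(y,T,\hat p),$$
$$(Y.i(T))^{\wedge}=\begin{cases}\langle\mathrm{obj}_i(T)\Vert\hat Y\rangle&Y\text{ of odd level},\\ \mathrm{with}(\gamma,T,\langle\hat Y\Vert s_i\cdot\gamma\rangle)&Y\text{ of even level, with }\gamma\text{ fresh}.\end{cases}$$
The claims about types, size, computability and update frames follow from these definitions.

**Simulation.** The rules for $\Rightarrow$ and (4) give the following reductions of closed commands. In (6) and (7), $T$ has level $2q$.
$$\mathrm{with}(\gamma,T,c)\Rightarrow^+c[\mathrm{co}(T)/\gamma],\tag{5}$$
$$\langle\mathrm{obj}_{i'}(T)\Vert s_i\cdot E\rangle\Rightarrow^+\hat p_i[E/y]\qquad(1\le i\le m),\tag{6}$$
$$\langle\mathrm{obj}_i(T)\Vert\underbrace{s_0\cdots s_0}_q\cdot E\rangle\Rightarrow^*\langle s_i\Vert E\rangle .\tag{7}$$

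We claim that if $p$ is closed and $p\mapsto p'$, then every translation of $p$ reduces by $\Rightarrow^+$ to a translation of $p'$. For the step removing $f$, this is (r5). For let, it is (5). For $T.i(T')$ with $T$ of even level, (5) and (6) give $\hat p_i[\mathrm{co}(T')/y]$. For $T$ of odd level, (r3), (7) and (4) give
$$\langle\mathrm{obj}_i(T')\Vert\mathrm{co}(T)\rangle\Rightarrow^+\hat p_i[\mathrm{obj}_i(T')/y].$$
Both results are translations of $p_i[T'/y]$, which proves the claim.

By Lemma 6, the machine started at $\hat G$ takes at least one step for each $\mapsto$ step. It terminates by Section 4, so the $\mapsto$ run is finite. After at least $N$ steps, the machine therefore reaches a closure that unfolds to $\langle k_a\Vert\kappa\rangle$. At most one further block leads to $\langle k_a\Vert\kappa\rangle\tau$. ∎

### 5.3 Towers of bounded arity

The usual towers of Church numerals have arity growing with their order, which would make $B$ deep. We avoid this by a monotone version of the classical reduction of finite types to pure types.

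**Lemma 8.** Fix $j\ge1$. There are programs $G_n$ of size $O(n)$, arity at most 2 and rank $2j+1$ whose normal forms are $f^Nz_0$ with $N\ge2_{2j}(n)$.

*Proof.* First work over a base type $\iota$ with constants $1$ and $+$, interpreted in the monotone functionals over $\mathbb N$. Put $P_0=\iota$ and $P_{m+1}=P_m\to\iota$. Extend $1$ and $+$ pointwise to each $P_m$.

*Claim.* If $\mathrm{ord}\,A\le m$, there are closed terms $e:A\to P_m$ and $\pi:P_m\to A$ such that $\pi(e\,a)\ge a$ for all $a$.

For $m=0$, take identities. Otherwise write $A=A_1\to\dots\to A_s\to\iota$. By induction, take $e_i,\pi_i$ for $A_i$ and $P_{m-1}$. Put
$$e=\lambda a.\lambda x.\,a\,(\pi_1x)\dots(\pi_sx),\qquad\pi=\lambda b.\lambda a_1\dots a_s.\,b\,(1+e_1a_1+\dots+e_sa_s).$$
The sum dominates each $e_ia_i$, so monotonicity proves the claim.

Now put $C_0=\iota$ and $C_{i+1}=C_i\to C_i$, so that $\mathrm{ord}\,C_i=i$. Define $d_i:C_i$ by
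$$d_0=1,\qquad d_1=\lambda x.\,x+x,\qquad d_i=\lambda g.\lambda x.\,g(g\,x)\quad(i\ge2).$$
Write $d^q$ for the $q$-fold composite of $d$. Then $d_1^q\,d_0=2^q$, and $d_i^q\,d_{i-1}=d_{i-1}^{2^q}$ for $i\ge2$. Hence $d_m^q\,d_{m-1}\dots d_0=2_m(q)$.

Take $m=2j-1$, and let $e,\pi$ be given by the claim for $C_m$. Consider the nested redexes
$$\begin{array}{l}\mathsf{let}\ g_0=e\,d_m\ \mathsf{in}\\ \mathsf{let}\ g_1=e\,(\pi g_0\circ\pi g_0)\ \mathsf{in}\ \dots\ \mathsf{let}\ g_n=e\,(\pi g_{n-1}\circ\pi g_{n-1})\ \mathsf{in}\\ \pi\,g_n\,d_{m-1}\dots d_0 .\end{array}$$
By induction, $\pi g_i\ge d_m^{2^i}$. So this term has a value $N\ge2_m(2^n)=2_{2j}(n)$, and its normal form is a sum of $N$ ones.

Substitute $o\to o$ for $\iota$, composition for $+$, and $f$ for $1$. Apply the innermost body to $z_0$. The normal form becomes $f^Nz_0$.

Finally, replace that body and each let-bound expression by its η-long β-normal form. Up to renaming there are only three such expressions, so the resulting program $G_n$ has size $O(n)$. By the subformula property, its variables have types $o$ or $P_i'$ with $i\le m$, where $P_0'=o\to o$ and $P_{i+1}'=P_i'\to o\to o$. Its arity is therefore at most 2. Its only redexes are the lets, whose abstractions have type $P_m'\to o$, of order $m+2=2j+1$. ∎

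### 5.4 Conclusion of the proofs

**Lower bounds in Theorem B.** Apply Proposition 7 with $r=2$ to the programs of Lemma 8. For fixed $j$, this gives commands of size $O(n)$ that run for at least $2_{2j}(n)$ steps. With case, their types have depth at most $j$, and we take $j=h$. Without case, their types have depth at most $j+3$, and we take $j=h-3$. ∎

**Proof of Corollary C.** For every $j$, the commands just constructed have types of order at most 2 without case, and at most 1 with case. Every elementary function is bounded by a tower of fixed height. This proves both claims about running time.

For the decision problem we use Statman's theorem [18], in the Boolean form proved in [17]: deciding whether a closed simply typed term $t:o\to o\to o$ is β-equal to $\lambda x.\lambda y.x$ is not elementary.

Given $t$, compute an η-long expansion of $t\,z_0\,z_1$, without β-normalizing it. Apply Proposition 7 without case, choosing $r$ and $j$ from its arity and rank. This takes elementary time. It produces a command with types of order at most 2 that returns $k_0$ exactly when $t=_\beta\lambda x.\lambda y.x$. ∎
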